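\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,top=2.8cm,bottom=3.2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{definitionx}{Definition}
\renewcommand{\thedefinitionx}{\Alph{definitionx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\du}{\overline{d}}
\newcommand{\dl}{\underline{d}}
\newcommand{\cc}{\mathfrak{c}}

\title{A short proof of the sharp threshold for discrete Pauli pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
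Lysen found the sharp density at which samples of $|f|$ determine $|f|$ when $f$ and $\hat f$ have Gaussian decay, and used it to answer a question of Ramos and Sousa. We give a short, self-contained proof of this theorem. Uniqueness follows from Jensen's formula and one application of the Phragm\'en--Lindel\"of principle. The counterexamples come from moving zeros of $\sin(\pi mz^2)$. We also give a short proof of the decay transfer principle needed for the Ramos--Sousa question, with no polynomial loss. Finally, an explicit example shows that the threshold stated by Lysen for weak Pauli pairs needs correction.
\end{abstract}
\maketitle

\section{Introduction}
In quantum mechanics, $|f|^2$ and $|\hat f|^2$ are the position and momentum densities of a state $f$. Pauli asked how much they reveal about the state; see~\cite{GKR} for the place of this problem in phase retrieval. Ramos and Sousa~\cite{RS} asked when the two densities can themselves be recovered from discrete samples. Their problem is a non-linear relative of Fourier uniqueness, as studied by Radchenko and Viazovska~\cite{RV} and by Kulikov, Nazarov, and Sodin~\cite{KNS}.

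Throughout, $\hat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx$. A \emph{sampling set} is a strictly increasing real sequence $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ that is unbounded above and below. We measure its gaps by
\[
\du(\Lambda):=\limsup_{j\to\pm\infty}|\lambda_j|(\lambda_{j+1}-\lambda_j),\qquad
\dl(\Lambda):=\liminf_{j\to\pm\infty}|\lambda_j|(\lambda_{j+1}-\lambda_j).
\]

\begin{definitionx}[Pauli pairs]
Two functions $f,g$ form a \emph{Pauli pair} if $|f|\equiv|g|$ and $|\hat f|\equiv|\hat g|$, and a \emph{weak Pauli pair} if at least one of these identities holds. They form a \emph{discrete Pauli pair} for sampling sets $(\Lambda,M)$ if $|f|=|g|$ on $\Lambda$ and $|\hat f|=|\hat g|$ on $M$.
\end{definitionx}

Let $\mathcal H$ be the space of $f\in L^2(\R)$ with $xf,\,\xi\hat f\in L^2(\R)$. For such $f$, both $f$ and $\hat f$ are bounded and continuous. The \emph{Hardy class} $E(A,A)$ consists of the $f\in\mathcal H$ with
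\[
|f(x)|+|\hat f(x)|\le Ce^{-\pi Ax^2},\qquad x\in\R.
\]
These are automatically Schwartz functions.

\begin{theoremx}[Theorem 2(I) in~\cite{RS}]\label{thm:rs}
For each $A>0$ there is $\cc_A>0$ with the following property. If $\du(\Lambda),\du(M)<1/\cc_A$, then every discrete Pauli pair for $(\Lambda,M)$ with $f\in\mathcal H$ and $g\in E(A,A)$ is a Pauli pair.
\end{theoremx}

\begin{question}[Question 23 in~\cite{RS}]\label{q:rs}
How small can $\cc_A$ be taken?
\end{question}

Lysen~\cite{L} answered this by proving a sharp theorem on samples of $|f|$ alone and combining it with a decay transfer principle from~\cite{LH}. That proof first replaces the sampling sets by regular ones. Uniqueness is then obtained from a zero-counting lemma in sectors and the trigonometric convexity of indicators. Non-uniqueness is obtained from a two-sided theorem for the Hardy class, which rests on Levin's upper and lower estimates for functions with prescribed indicator and on the simultaneous interpolation scheme of~\cite{KNS}.

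Our aim is to prove the same theorem directly, without these steps.

\section{Main results}
For $0<A<1$ put
\[
\cc_1(A):=\begin{cases}2/A,&0<A<1/\sqrt2,\\ 4\sqrt{1-A^2},&1/\sqrt2\le A<1.\end{cases}
\]
The main theorem is Theorem~1 of~\cite{L}.

\begin{theorem}\label{thm:main}
Let $0<A<1$ and let $\Lambda$ be a sampling set.
\begin{enumerate}
\item[(i)] If $\du(\Lambda)<1/\cc_1(A)$ and $f,g\in E(A,A)$ satisfy $|f|=|g|$ on $\Lambda$, then $|f|\equiv|g|$ on $\R$.
\item[(ii)] If $\dl(\Lambda)>1/\cc_1(A)$, then there are $f,g\in E(A,A)$ with $|f|=|g|$ on $\Lambda$ and $|f|\not\equiv|g|$ on $\R$.
\end{enumerate}
\end{theorem}

The whole proof is in Sections~\ref{sec:tools} and~\ref{sec:main}. In Question~\ref{q:rs} only $g$ is assumed to have Gaussian decay, so that question also needs a way to pass the decay to $f$. Theorem~1 of~\cite{LH} does this for general exponents, at the cost of a polynomial factor. We prove the case we need in Section~\ref{sec:transfer}, without that factor.

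\begin{proposition}\label{prop:transfer}
Let $A>0$ and $\du(\Lambda),\du(M)<1/2$. If $f\in\mathcal H$ satisfies $|f(\lambda)|\le Ce^{-\pi A\lambda^2}$ on $\Lambda$ and $|\hat f(\mu)|\le Ce^{-\pi A\mu^2}$ on $M$, then $f\in E(A,A)$.
\end{proposition}

\begin{corollary}[Corollary 1 in~\cite{L}]\label{cor:rs}
For $0<A<1$, Theorem~\ref{thm:rs} holds with $\cc_A=\max\{\cc_1(A),2\}$.
\end{corollary}
\begin{proof}
The samples of $f$ and $\hat f$ have the same moduli as those of $g$ and $\hat g$, so $f\in E(A,A)$ by Proposition~\ref{prop:transfer}. Apply Theorem~\ref{thm:main}(i) to $f,g$ and to $\hat f,\hat g$.
\end{proof}

For symmetric sets, the counterexamples can be given identical Fourier moduli. The next statement contains Theorem~2 of~\cite{L}.

\begin{theorem}\label{thm:match}
Let $0<A<1$, and let $0\le\lambda_0<\lambda_1<\cdots$ satisfy $\liminf_{j\to\infty}\lambda_j(\lambda_{j+1}-\lambda_j)>1/\cc_1(A)$. Then there are $f,g\in E(A,A)$ with $|f(\pm\lambda_j)|=|g(\pm\lambda_j)|$ for all $j$, $|\hat f|\equiv|\hat g|$, and $|f|\not\equiv|g|$.
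\end{theorem}

Together with an explicit example in Section~\ref{sec:examples}, this shows that the constant in Corollary~\ref{cor:rs} is optimal.

Theorem~3(i) of~\cite{L} states that, with a second constant $\cc_2(A)$ in place of $\cc_A$, the hypotheses of Theorem~\ref{thm:rs} force a weak Pauli pair. For $A\ge1/\sqrt2$ one has $\cc_2(A)=\max\{\cc_1(A),2\}$, so this follows from Corollary~\ref{cor:rs}. However, $\cc_2(1/3)=8\sqrt2/3<4$, and for $A=1/3$ the statement is false.

\begin{proposition}\label{prop:weak}
There are a sampling set $\Lambda$ with $\du(\Lambda)=1/4$ and functions $f,g\in E(\frac13,\frac13)$ that form a discrete Pauli pair for $(\Lambda,\Lambda)$ but not a weak Pauli pair.
\end{proposition}

We do not determine the correct weak threshold. We also neither use nor reprove the remaining two-sided results of~\cite{L}, namely its Theorems~3(ii) and~4.

Here is the plan for Theorem~\ref{thm:main}. The Gaussian $e^{-\pi(a+im)x^2}$ lies in $E(A,A)$ exactly when $a\ge A$ and $a+m^2/a\le1/A$. The largest possible $m$ is
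\[
m_A:=\cc_1(A)/4,\qquad\text{attained at}\qquad a_A:=\max\{A,1/(2A)\}.
\]
For (i), we show that in the sector $|\arg z|\le\pi/4$ every function in $E(A,A)$ obeys the same bound as $\sin(\pi m_Az^2)$, and then count zeros by Jensen's formula. For (ii), we take $e^{-\pi az^2}\sin(\pi mz^2)$ with $(a,m)$ near $(a_A,m_A)$ and move some of its zeros onto the given points. The moves take place in disjoint intervals, so one Cauchy--Schwarz inequality controls their total effect.

The auxiliary function $H$ in the proof of (i) is due to Ramos and Sousa~\cite{RS}. Writing the counterexamples as $\Phi\pm\Psi$, dividing the samples alternately between $\Phi$ and $\Psi$, and using parity for Theorem~\ref{thm:match} all come from~\cite{L}. Other sources are given next to the lemmas.

\section{Growth and zeros in the Hardy class}\label{sec:tools}
We write $z=x+iy$, and $C$ denotes a constant that may change from line to line. We use the Phragm\'en--Lindel\"of principle in the following form~\cite{Levin}. Suppose an entire function is $O(e^{C|z|^2})$ in a sector of opening less than $\pi/2$, or $O(e^{C|z|})$ in a strip. Then any bound for its modulus on the boundary also holds inside.

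It is convenient to measure gaps in the variable $x^2$:
\begin{equation}\label{eq:gaps}
2\du(\Lambda)=\limsup_{j\to\pm\infty}|\lambda_{j+1}^2-\lambda_j^2|,\qquad
2\dl(\Lambda)=\liminf_{j\to\pm\infty}|\lambda_{j+1}^2-\lambda_j^2|.
\end{equation}
Indeed, along any subsequence on which $|\lambda_j|(\lambda_{j+1}-\lambda_j)$ or $|\lambda_{j+1}^2-\lambda_j^2|$ is bounded, we have $\lambda_{j+1}/\lambda_j\to1$.

\subsection{Growth limits the number of zeros}
The first lemma uses the sector argument familiar from Hardy's uncertainty principle; compare Vemuri's treatment of the Bargmann transform in~\cite{V}.

\begin{lemma}\label{lem:growth}
Let $0<A<1$. Every $f\in E(A,A)$ extends to an entire function with $|f(z)|\le Ce^{2\pi m_A|xy|}$ for $|y|\le x$.
\end{lemma}
\begin{proof}
By Fourier inversion, $f$ is entire and
\[
|f(z)|\le C\int_\R e^{-\pi A\xi^2+2\pi|\xi y|}\,d\xi\le Ce^{\pi y^2/A}.
\]
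If $A<1/\sqrt2$, then $2m_A=1/A$ and we are done. Otherwise $m:=m_A=\sqrt{1-A^2}\le A$. The function $\varphi(z):=f(z)e^{\pi(A+im)z^2}$ is bounded on $\R$, and
\[
|\varphi(z)|\le C\exp\pi\Bigl(\frac{y^2}{A}+A(x^2-y^2)-2mxy\Bigr)=C\exp\Bigl(\frac\pi A(Ax-my)^2\Bigr).
\]
So $\varphi$ is bounded on both sides of the sector $0\le my\le Ax$, whose opening lies in $[\pi/4,\pi/2)$. By Phragm\'en--Lindel\"of it is bounded inside. This gives the claim for $0\le y\le x$. For $y<0$, apply the same argument to $\overline{f(\bar z)}\in E(A,A)$.
\end{proof}

The second lemma is a classical form of Carlson's theorem (see~\cite{Boas,Rubel}). We include its proof.

\begin{lemma}\label{lem:jensen}
Let $\sigma>0$, and let $F$ be holomorphic in $\Re w>0$ with $|F(w)|\le Ce^{\pi\sigma|\Im w|}$. If $F$ vanishes at positive points $u_1<u_2<\cdots\to\infty$ with $\limsup u_j/j<1/\sigma$, then $F\equiv0$.
\end{lemma}
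\begin{proof}
Suppose $F\not\equiv0$. We may assume $u_1>1$. The map $w=(1+\zeta)/(1-\zeta)$ takes the unit disk to the half-plane and $\zeta_j:=(u_j-1)/(u_j+1)$ to $u_j$. The mean of $\pi\sigma|\Im w|$ over the circle $|\zeta|=r$ is
\[
\sigma\int_0^\pi\frac{2r\sin\theta}{1-2r\cos\theta+r^2}\,d\theta=2\sigma\log\frac{1+r}{1-r}.
\]
Jensen's formula with $r=1-1/n$ therefore gives
\[
\sum_{j\le n}\log\frac r{\zeta_j}\le2\sigma\log n+O(1).
\]
(Terms with $\zeta_j\ge r$ are non-positive, and a zero at $\zeta=0$ affects only the $O(1)$.) Since $n\log r=O(1)$ and $\log(1/\zeta_j)\ge2/u_j$, we get $\sum_{j\le n}1/u_j\le\sigma\log n+O(1)$. This is impossible, because $1/u_j\ge\sigma'/j$ for some $\sigma'>\sigma$ and all large $j$.
\end{proof}

\subsection{Functions with prescribed zeros}
The product below has interlacing zeros and poles, as in Krein's representation of meromorphic functions that preserve a half-plane~\cite{Levin}. We need only a crude bound for it.

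\begin{lemma}\label{lem:move}
Let $m>0$ and let $\Gamma\subset\R$ have no finite accumulation point. Assume that $m|\gamma^2-\gamma'^2|\ge1$ whenever $\gamma\ne\gamma'$ are points of $\Gamma$ with the same sign and sufficiently large modulus. Then there is an entire function $P\not\equiv0$, real on $\R$, that vanishes on $\Gamma$ and satisfies
\begin{equation}\label{eq:P}
|P(z)|\le Ce^{2\pi m|xy|+C|z|}.
\end{equation}
If $\Gamma=-\Gamma$, then $P$ can be taken even.
\end{lemma}
\begin{proof}
Finitely many points can be handled by factors $z^2-\gamma^2$. So we may assume that $|\gamma|\ge1$ on $\Gamma$ and that the separation condition has no exceptions. Let $\gamma^*$ be the point with the sign of $\gamma$ and $m(\gamma^*)^2=\lceil m\gamma^2\rceil$. It is a zero of $\sin(\pi mz^2)$, and the closed intervals $I_\gamma$ joining $\gamma$ to $\gamma^*$ are pairwise disjoint. Define
\[
P(z):=\sin(\pi mz^2)\prod_{\gamma\in\Gamma}\frac{1-z/\gamma}{1-z/\gamma^*}.
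\]
For $z\notin I_\gamma$ we have
\[
\frac{1-z/\gamma}{1-z/\gamma^*}=\exp\int_{\gamma^*}^{\gamma}\frac{z\,dt}{t(t-z)}.
\]
The integrand is $O(t^{-2})$ as $|t|\to\infty$, locally uniformly in $z$. Hence the product converges to a meromorphic function with no zeros off $\R$. Its poles are simple and are cancelled by the sine. Thus $P$ is entire, non-zero, real on $\R$, zero on $\Gamma$, and even if $\Gamma=-\Gamma$.

For $y\ne0$, disjointness and the Cauchy--Schwarz inequality give
\[
\log|P(z)|\le2\pi m|xy|+|z|\int_{|t|\ge1}\frac{dt}{|t|\,|t-z|}\le2\pi m|xy|+|z|\sqrt{\frac{2\pi}{|y|}}.
\]
Now $\log|P(z)|$ is at most its mean over the disk of radius $1$ about $z$, and the mean of $|y|^{-1/2}$ over such disks is uniformly bounded. This proves~\eqref{eq:P} in the whole plane.
\end{proof}

It remains to multiply by a Gaussian and shift a contour, as in Lemma~1 of~\cite{L}.

\begin{lemma}\label{lem:gauss}
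Let $0<A<1$ and $0<m<m_A$. There is $a>0$ such that $e^{-\pi az^2}P(z)\in E(A,A)$ for every entire function $P$ satisfying~\eqref{eq:P}.
\end{lemma}
\begin{proof}
Since $a_A\ge A$ and $a_A+m_A^2/a_A=1/A$, any $a$ slightly larger than $a_A$ satisfies $a>A$ and $a+m^2/a<1/A$. For $\Phi(z):=e^{-\pi az^2}P(z)$, completing the square gives
\[
|\Phi(z)|\le C\exp\Bigl(-\frac\pi a\bigl(a|x|-m|y|\bigr)^2+\pi\Bigl(a+\frac{m^2}a\Bigr)y^2+C|z|\Bigr).
\]
Hence $|\Phi(x)|\le Ce^{-\pi Ax^2}$ and $\int_\R|\Phi(x+iy)|\,dx\le Ce^{\pi y^2/A}$. Moving the Fourier integral to the line $y=-A\xi$, we get $|\hat\Phi(\xi)|\le Ce^{2\pi\xi y+\pi y^2/A}=Ce^{-\pi A\xi^2}$.
\end{proof}

\section{Proofs of the Pauli results}
\subsection{The main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The entire function $H(z):=f(z)\overline{f(\bar z)}-g(z)\overline{g(\bar z)}$ equals $|f|^2-|g|^2$ on $\R$. The map $w=z^2$ takes the sector $|y|<x$ onto $\Re w>0$, and $\Im w=2xy$. So Lemma~\ref{lem:growth} gives
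\[
|H(\sqrt w)|\le Ce^{2\pi m_A|\Im w|},\qquad\Re w>0.
\]
The function $H(\sqrt w)$ vanishes at $\lambda_j^2$ whenever $\lambda_j>0$, and by~\eqref{eq:gaps},
\[
\limsup_{j\to+\infty}\frac{\lambda_j^2}{j}\le2\du(\Lambda)<\frac1{2m_A}.
\]
Lemma~\ref{lem:jensen} with $\sigma=2m_A$ shows that $H\equiv0$.

(ii) By~\eqref{eq:gaps}, there is $0<m<m_A$ with $|\lambda_{j+1}^2-\lambda_j^2|\ge1/(2m)$ for all large $|j|$. Then Lemma~\ref{lem:move} applies to each of the sets $\{\lambda_{2j}\}$ and $\{\lambda_{2j+1}\}$, giving functions $P_0$ and $P_1$. By Lemma~\ref{lem:gauss},
\[
\Phi(z):=e^{-\pi az^2}P_0(z)\quad\text{and}\quad\Psi(z):=e^{-\pi az^2}zP_1(z)
\]
belong to $E(A,A)$. Put $f:=\Phi+\Psi$ and $g:=\Phi-\Psi$. On $\R$ we have $|f|^2-|g|^2=4\Phi\Psi$. This vanishes on $\Lambda$, but not identically, since $\Phi$ and $\Psi$ are non-zero entire functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
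Repeat the construction with the sets $\{\pm\lambda_{2j}\}$ and $\{\pm\lambda_{2j+1}\}$, taking $P_0$ and $P_1$ even. Then $f$ is real on $\R$ and $g(x)=f(-x)$, so $\hat g=\overline{\hat f}$.
\end{proof}

\subsection{Explicit examples}\label{sec:examples}
For $\Re\tau>0$, the Fourier transform of $e^{-\pi\tau x^2}$ is $\tau^{-1/2}e^{-\pi\xi^2/\tau}$. Taking $\tau=e^{\pm i\theta}$ with $0<\theta<\pi/2$, we see that
\[
u_\theta(x):=\Re\bigl(e^{i\theta/4}e^{-\pi e^{i\theta}x^2}\bigr)=e^{-\pi x^2\cos\theta}\cos\Bigl(\pi x^2\sin\theta-\frac\theta4\Bigr)
\]
is its own Fourier transform.

\begin{proof}[Proof that the constant in Corollary~\ref{cor:rs} is optimal]
If $0<c<\cc_1(A)$, choose $c'$ with $c<c'<\cc_1(A)$ and let $\Lambda=M=\{\pm\sqrt{2j/c'}:j\ge0\}$. Then $\du(\Lambda)=1/c'<1/c$, and Theorem~\ref{thm:match} gives a discrete Pauli pair that is not a Pauli pair. If $0<c<2$, choose $\theta$ with $2\sin\theta>c$ and let $\Lambda=M$ be the real zero set of $u_\theta$. Then $\du(\Lambda)=1/(2\sin\theta)<1/c$, and $f=u_\theta$, $g=0$ is such a pair.
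\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Take $\sin\theta=2/3$ and $\psi(x):=\frac23\pi x^2-\frac\theta4$. Let
\[
u(x):=u_\theta(x)=e^{-\sqrt5\pi x^2/3}\cos\psi(x),\qquad v(x):=xe^{-4\pi x^2/3}\bigl(2\cos2\psi(x)-1\bigr).
\]
The function $v$ is a linear combination of the functions $xe^{-\pi\tau x^2}$ with $\tau\in\{\frac43,\frac43(1\pm i)\}$. For these $\tau$, both $\Re\tau$ and $\Re(1/\tau)$ are at least $\frac38>\frac13$. Hence $u,v\in E(\frac13,\frac13)$.

Since $v$ is real and odd, $\hat v$ is purely imaginary, and $V:=v-\hat v$ has $\hat V=v+\hat v$. Thus $\Re V=\Re\hat V=v$. For $f:=u+V$ and $g:=u-V$ it follows that
\[
|f(x)|^2-|g(x)|^2=|\hat f(x)|^2-|\hat g(x)|^2=4u(x)v(x)=4xe^{-(4+\sqrt5)\pi x^2/3}\cos3\psi(x).
\]
Let $\Lambda$ be the real zero set of $\cos3\psi(x)=\cos(2\pi x^2-3\theta/4)$. The squares of its points have spacing $1/2$, so $\du(\Lambda)=1/4$.
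\end{proof}

\begin{remark}
The proof of Theorem~3(i) in~\cite{L} evaluates a density bound as though $|f|^2-|g|^2$ decayed at exactly the sum of the Gaussian rates of $f+g$ and $f-g$. It can decay faster, as it does here, and faster decay can allow more zeros. This step plays no part in the answer to Question~\ref{q:rs}.
\end{remark}

\section{Proof of Proposition~\ref{prop:transfer}}\label{sec:transfer}
We first show that $f$ and $\hat f$ decay faster than every exponential. A compactness argument then gives the exact Gaussian rate.

\subsection{Exponential decay}
The following consequence of Wirtinger's inequality is essentially contained in~\cite{KNS}. Norms are $L^2$ norms.

\begin{lemma}\label{lem:wirt}
Let $\kappa>0$ and $\du(\Lambda)<1/(2\kappa)$, and put $S(h):=\sup_{\lambda\in\Lambda}(1+\lambda^2)|h(\lambda)|$. Then
\[
\kappa^2\|xh\|^2\le\|\xi\hat h\|^2+C\|h\|^2+CS(h)^2,\qquad h\in\mathcal H.
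\]
\end{lemma}
\begin{proof}
Choose $\kappa'>\kappa$ with $\du(\Lambda)<1/(2\kappa')$. All but finitely many of the intervals $I=[\lambda_j,\lambda_{j+1}]$ satisfy $|I|\le1$ and $2\kappa'|I|\max_I|x|\le1$. On such an interval, let $\ell$ be the affine function that agrees with $h$ at the endpoints. Then $|\ell(x)|\le CS(h)/(1+x^2)$ on $I$. Since $\ell'$ is the mean of $h'$ over $I$, Wirtinger's inequality gives $\|h-\ell\|_I\le\pi^{-1}|I|\,\|h'\|_I$. Hence
\[
\kappa'\|xh\|_I\le\frac1{2\pi}\|h'\|_I+CS(h)\Bigl\|\frac x{1+x^2}\Bigr\|_I.
\]
Square this using $(p+q)^2\le(\kappa'/\kappa)^2p^2+Cq^2$, sum over $I$, and use $\|h'\|=2\pi\|\xi\hat h\|$. The remaining intervals contribute at most $C\|h\|^2$.
\end{proof}

Like~\cite{KNS} and~\cite{RS}, which prove stronger forms of the next lemma for zero and for Gaussian samples respectively, we apply Wirtinger's inequality under a sliding window. We take the window to be Gaussian, so that the time and frequency estimates involve one and the same positive density and can simply be added.

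\begin{lemma}\label{lem:exp}
Under the hypotheses of Proposition~\ref{prop:transfer}, $|f(x)|+|\hat f(x)|=O(e^{-t|x|})$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $h_s(x):=f(x)e^{-\pi(x-s)^2}$ and $Q(s,\xi):=|\hat h_s(\xi)|^2$. Then $\int Q(s,\xi)\,d\xi=\|h_s\|^2$. By Parseval's identity, replacing $f$ by $\hat f$ turns $Q(s,\xi)$ into $Q(-\xi,s)$. Since $f\in\mathcal H$, it follows that $\iint(1+s^2+\xi^2)Q<\infty$. The hypothesis on the samples gives $S(h_s)\le Ce^{-cs^2}$ for some $c>0$.

Fix $t>0$ and put $\phi(s):=\min\{e^{t|s|},L\}$ with $L\ge1$. Constants below may depend on $t$ and $f$, but not on $L$. Since $e^{-t|x-s|}\le\phi(s)/\phi(x)\le e^{t|x-s|}$,
\begin{equation}\label{eq:compare}
\iint(x-s)^2\phi(s)|h_s(x)|^2\,dx\,ds\le C\int\phi|f|^2\le C\iint\phi(s)Q.
\end{equation}
Choose $\kappa,\delta>0$ with $\du(\Lambda),\du(M)<1/(2\kappa)$ and $1+\delta<\kappa^2$. Then $(1+\delta)s^2\le\kappa^2x^2+C(x-s)^2$. Apply Lemma~\ref{lem:wirt} to $h_s$, integrate against $\phi(s)\,ds$, and use~\eqref{eq:compare}. This gives the first inequality below, and the same argument for $\hat f$ and $M$ gives the second:
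\begin{align*}
(1+\delta)\iint s^2\phi(s)Q&\le\iint\xi^2\phi(s)Q+C\iint\phi(s)Q+C,\\
(1+\delta)\iint\xi^2\phi(\xi)Q&\le\iint s^2\phi(\xi)Q+C\iint\phi(\xi)Q+C.
\end{align*}
All the integrals are finite because $\phi$ is bounded. Add the inequalities and use $(s^2-\xi^2)(\phi(s)-\phi(\xi))\ge0$ to obtain
\[
\iint\bigl[(\delta s^2-C)\phi(s)+(\delta\xi^2-C)\phi(\xi)\bigr]Q\le C.
\]
We have $(\delta s^2-C)\phi(s)\ge\phi(s)-C'$ with $C'$ independent of $L$. So $\iint(\phi(s)+\phi(\xi))Q$ is bounded uniformly in $L$. By~\eqref{eq:compare} and its analogue for $\hat f$, letting $L\to\infty$ gives $\int e^{t|x|}(|f|^2+|\hat f|^2)<\infty$ for every $t$. The pointwise bounds follow from $|f(x)|^2\le2\|f'\|\,\|f\|_{L^2(\{s:|s|\ge|x|\})}$ and the same inequality for $\hat f$.
\end{proof}

\subsection{The Gaussian rate}
The last step uses limits of translates, in the manner of Beurling's proof of his sampling theorem~\cite{Beurling}.

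\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
By Lemma~\ref{lem:exp}, $f$ and $\hat f$ are entire, and
\[
N(t):=\max_{x\in\R}\,e^{2\pi t|x|}\max\{|f(x)|,|\hat f(x)|\}
\]
is finite and non-decreasing for $t\ge0$. It suffices to prove $N(t)\le Ce^{\pi t^2/A}$, since taking $t=A|x|$ then gives $f\in E(A,A)$.

Suppose instead that $N(t_n)e^{-\pi t_n^2/A}\to\infty$ for some $t_n\to\infty$, with $t_n>1$. Both $N$ and the hypotheses are invariant under reflection and under the Fourier transform. After passing to a subsequence, we may therefore assume that $N(t_n)=|f(x_n)|e^{2\pi t_nx_n}$ with $x_n\ge0$. As $f$ is bounded on $\R$, we have $x_n\to\infty$. The functions
\[
F_n(z):=f(z)e^{2\pi t_nz}/N(t_n)
\]
satisfy $|F_n|\le1$ on $\R$ and $|F_n(x_n)|=1$. Moreover,
\begin{equation}\label{eq:small}
\sup_{\lambda\in\Lambda}|F_n(\lambda)|\le Ce^{\pi t_n^2/A}/N(t_n)\longrightarrow0.
\end{equation}

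For $|y|\le t_n-1$, Fourier inversion gives $|f(z)|\le N(t_n)\int_\R e^{-2\pi|\xi|}\,d\xi\le N(t_n)$, that is, $|F_n(z)|\le e^{2\pi t_nx}$. Put $k_n:=t_n/(t_n-1)$. Then $F_n(z)e^{\pm i\pi k_nz^2}$ has at most exponential growth in the strip $0\le\pm y\le t_n-1$ and has modulus at most $1$ on its boundary. By Phragm\'en--Lindel\"of,
\[
|F_n(z)|\le e^{2\pi k_nx|y|},\qquad|y|\le t_n-1.
\]
By Montel's theorem, a subsequence of $F_n(x_n+w/x_n)$ converges locally uniformly to an entire function $F(w)$ with $|F(0)|=1$ and $|F(w)|\le e^{2\pi|\Im w|}$.

Choose $\du(\Lambda)<d<d'<1/2$. For each fixed $j\ge1$, the interval $x_n+x_n^{-1}[jd',jd'+d]$ meets $\Lambda$ for all large $n$. By~\eqref{eq:small}, $F$ has a zero $u_j\in[jd',jd'+d]$. These zeros are distinct and $u_j/j\to d'<1/2$. Lemma~\ref{lem:jensen} with $\sigma=2$ gives $F\equiv0$, which contradicts $|F(0)|=1$.
\end{proof}

\end{document}
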